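\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times,enumitem}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),topsep=1ex,itemsep=0.5ex}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\law}{\mathcal L}
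\newcommand{\fH}{\mathfrak H}
\newcommand{\fb}{\mathfrak b}
\newcommand{\bB}{\mathbf B}
\newcommand{\bh}{\mathbf h}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\TV}[1]{\left\|#1\right\|_{\mathrm{TV}}}
\newcommand{\Leb}{\operatorname{Leb}}

\begin{document}
\title{Fractional Averaging at the Optimal Rate without Contractivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove an averaging principle for fully coupled slow-fast systems driven by fractional Brownian motions with arbitrary Hurst parameters $H>\frac12$ and $\hat H\in(0,1)$. The fast drift is Lipschitz and dissipative, and need not be contractive in any sense. The convergence holds in H\"older norm in every $L^p$, at the optimal rate $\eps^{(H-1/2)\wedge(1-\hat H)}$, with a logarithmic correction if $H+\hat H=\frac32$. We also show that fractional SDEs with a Lipschitz, off-diagonally contractive drift are always geometrically ergodic, which answers a question of Li and Sieber.
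\end{abstract}

{\hypersetup{hidelinks}\tableofcontents}

\section{Introduction and Main Results}

This article concerns the limit $\eps\to0$ of the system
\begin{alignat}{2}
dX^\eps_t&=f(X^\eps_t,Y^\eps_t)\,dt+g(X^\eps_t,Y^\eps_t)\,dB_t,&\qquad X_0^\eps&=X_0\in\R^d,\label{eq:slow}\\
dY^\eps_t&=\frac1\eps b(X^\eps_t,Y^\eps_t)\,dt+\frac1{\eps^{\hat H}}\sigma\,d\hat B_t,&\qquad Y^\eps_0&=Y_0\in\R^n.\label{eq:fast}
\end{alignat}
The noises $B$ and $\hat B$ are independent two-sided fractional Brownian motions (fBms) with Hurst parameters $H\in(\frac12,1)$ and $\hat H\in(0,1)$, and $\sigma$ is an invertible $n\times n$ matrix. The expected limit of $X^\eps$ solves
\begin{equation}\label{eq:averaged}
d\bar X_t=\bar f(\bar X_t)\,dt+\bar g(\bar X_t)\,dB_t,\qquad\bar X_0=X_0.
\end{equation}
Here $\bar h(x)=\int h(x,y)\,\pi^x(dy)$, and $\pi^x$ is the one-time marginal of the stationary solution to
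\begin{equation}\label{eq:frozen}
dY_t=b(x,Y_t)\,dt+\sigma\,d\hat B_t.
\end{equation}

For a Markovian fast process, convergence in probability is due to Hairer and Li \cite{HL20}. Li and Sieber \cite[Theorem 1.2]{LS22} obtained it for \eqref{eq:slow}--\eqref{eq:fast} under three restrictions: $\hat H>1-H$, $\bar g\in\C_b^2$, and
\begin{equation}\label{eq:semi}
\ip{b(x,y)-b(x,y'),y-y'}\le\begin{cases}-\kappa|y-y'|^2,&|y|,|y'|\ge R,\\ \lambda|y-y'|^2,&\text{otherwise},\end{cases}
\end{equation}
with a \emph{sufficiently small} $\lambda>0$. Li, Panloup, and Sieber \cite{LPS23} later deduced the regularity of $\bar g$ from that of $b$, keeping the other two restrictions. Neither theorem states a rate. The almost sure results of \cite{PSX23,PHSX23} are based on an exponentially attracting random fixed point. All four of these non-Markovian results use that fast trajectories driven by the same noise approach each other. Deep double wells, for example, are not covered.

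We replace \eqref{eq:semi} by a Lyapunov condition.

\begin{condition}\label{cond:b}
The drift $b:\R^d\times\R^n\to\R^n$ is Lipschitz continuous, and there are $D,\kappa>0$ such that $\ip{b(x,y),y}\le D-\kappa|y|^2$ for all $x,y$.
\end{condition}

An initial condition is called \emph{admissible} if it is conditionally independent of the noises given their restrictions to $\R_-$. This includes deterministic points and the generalized initial conditions of \cite{Hai05}. A \emph{stationary path space law} is the law of a strictly stationary solution with an admissible initial condition. The $dB$-integral in \eqref{eq:slow} is the limit in probability of left-point Riemann sums; it is a Young integral if $H+\hat H>1$. For $\eps\in(0,\frac12]$ we set
\[
\gamma=\min\Big(H-\frac12,\,1-\hat H\Big),\qquad
r_\eps=\begin{cases}\eps^\gamma,&H+\hat H\ne\frac32,\\ \eps^\gamma\sqrt{|\log\eps|},&H+\hat H=\frac32.\end{cases}
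\]

\begin{theorem}[Averaging at the Optimal Rate]\label{thm:main}
Let $H\in(\frac12,1)$ and $\hat H\in(0,1)$. Let $f$ be bounded and Lipschitz, let $g\in\C_b^2$, and let $b$ satisfy Condition~\ref{cond:b}. Let $(X_0,Y_0)$ be admissible with moments of all orders.
\begin{enumerate}
\item The system \eqref{eq:slow}--\eqref{eq:fast} has a unique global solution. For each $x$, \eqref{eq:frozen} has a unique stationary path space law. The functions $\bar f$ and $\bar g$ are Lipschitz.
\item Suppose that $\bar g\in\C_b^{1+\theta}$ for some $\theta>\frac1H-1$. Then, for all $T>0$, $p\ge1$, and $0<\alpha<H-\gamma$,
\begin{equation}\label{eq:rate}
\Big\|\,|X^\eps-\bar X|_{\C^\alpha([0,T])}\Big\|_{L^p}\le Cr_\eps.
\end{equation}
For $\alpha\in[H-\gamma,H)$ the same holds with $r_\eps$ replaced by $\eps^u$, for any $u<H-\alpha$. The constant depends on the initial condition only through its moments.
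\item The assumption on $\bar g$ holds if $Db$ is H\"older continuous with an exponent larger than $\frac1H-1$.
\item The rate is optimal for every $(H,\hat H)$: there are smooth data satisfying these assumptions for which $\prob\big(|X^\eps_1-\bar X_1|\ge cr_\eps\big)\ge c$ for some $c>0$ and all $\eps$.
\end{enumerate}
\end{theorem}

The scale $\eps^{H-1/2}$ is familiar from the limit theorems for Markovian fast processes in \cite{HL22,LPSY25}. The scale $\eps^{1-\hat H}$ comes from the memory of $\hat B$. Localization gives the following statement, which contains \cite[Theorem 1.2]{LS22} and allows any $\lambda$ in \eqref{eq:semi}.

\begin{corollary}\label{cor:local}
Let $f,g$ be as above and let $(X_0,Y_0)$ be admissible. Suppose that Condition~\ref{cond:b} holds on $\{|x|\le M\}\times\R^n$ for each $M$, with constants depending on $M$. Suppose also that $\bar g$ is locally $\C^{1+\theta}$ for some $\theta>\frac1H-1$ and that $\bar X$ does not explode on $[0,T]$; both hold if $\bar g\in\C_b^2$. Then $X^\eps$ exists on $[0,T]$ with probability tending to one, and $X^\eps\to\bar X$ in $\C^\alpha([0,T])$ in probability for every $\alpha<H$. If $\alpha<H-\gamma$, then
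\[
\lim_{K\to\infty}\limsup_{\eps\to0}\prob\big(|X^\eps-\bar X|_{\C^\alpha([0,T])}>Kr_\eps\big)=0.
\]
\end{corollary}

The mixing estimate behind Theorem~\ref{thm:main} also gives the speed at which fractional SDEs forget their initial condition.

\begin{theorem}[Ergodic Theorem]\label{thm:ergodic}
Let $\hat H\in(0,1)$, let $\sigma$ be invertible, and let $b:\R^n\to\R^n$ be Lipschitz with $\ip{b(y),y}\le D-\kappa|y|^2$ for some $D,\kappa>0$. Then $dY_t=b(Y_t)\,dt+\sigma\,d\hat B_t$ has a unique stationary path space law $\prob_\pi$.
\begin{enumerate}
\item With $\nu=\min(1,2-2\hat H)$, there are $c,C>0$ such that, for every admissible $Y_0$ and all $t\ge0$,
\begin{equation}\label{eq:tv}
\TV{\law(Y_{t+\cdot})-\prob_\pi}\le C\big(1+\E|Y_0|\big)e^{-ct^\nu}.
\end{equation}
\item The bound \eqref{eq:tv} holds with $\nu=1$, for every $\hat H$, if there are $D,\kappa>0$ such that
\begin{equation}\label{eq:offdiag}
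\ip{b(y)-b(y'),y-y'}\le D-\kappa|y-y'|^2\qquad\forall\,y,y'.
\end{equation}
\item For $\hat H>\frac12$ there is a Lipschitz dissipative $b:\R\to\R$ for which \eqref{eq:tv} fails for every $\nu>2-2\hat H$.
\end{enumerate}
\end{theorem}

Under \eqref{eq:offdiag}, Hairer \cite{Hai05} proved an algebraic rate with exponent below $\frac18$. Similar rates under Lyapunov conditions, allowing multiplicative noise, are in \cite{FP17,DPT19}. Under \eqref{eq:semi}, Panloup and Richard \cite{PR20} found a stretched exponential rate for $\lambda=0$, and \cite[Theorem 1.3]{LS22} gives an exponential one for small $\lambda$. See \cite{PP26} for a recent account. Li and Sieber asked whether the exponential rate breaks down once $\lambda$ exceeds a finite threshold. Since \eqref{eq:semi} implies \eqref{eq:offdiag} for any $\lambda$ \cite[\S2.2]{LS22}, part (ii) shows that it does not. The rate carries over to Wasserstein distances, see Remark~\ref{rem:wasserstein}. Our prefactor in \eqref{eq:tv} is a moment, whereas that of \cite{LS22} is a distance to the invariant measure. We do not treat superlinear drifts or multiplicative fast noise.

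The works just cited condition on the past of the Wiener process underlying $\hat B$. A change of this process is felt by $\hat B$ forever, which makes couplings expensive. We instead write $\sigma\hat B$ as a sum of \emph{compactly supported} bumps with i.i.d.\ Gaussian amplitudes and an independent remainder $V$, which carries all of the memory. Given $V$, the dynamics is Markovian, and changing a bump has no effect on the later noise. The averaging error then splits into a martingale and a functional of $V$ in which there is no feedback.

Several ingredients have precedents. Gaussian processes are split into independent parts in persistence problems \cite{FFN21}. For Markov chains in random environments see \cite{GR23}, and for minorization by finite-dimensional controls see \cite{Shi17}. Feedback controls paid for by Girsanov's theorem are used in \cite{Hai05,LS22}, and the martingale decomposition goes back to Gordin \cite{Gor69}. Our use of Meyer's inequalities follows an idea of Nourdin and Nualart \cite{NN20}.

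\paragraph{Outline of the article.} The noise is decomposed in \S\ref{sec:prelim}. In \S\ref{sec:fast} we study the conditioned fast dynamics and prove Theorem~\ref{thm:ergodic}. Theorem~\ref{thm:main} and Corollary~\ref{cor:local} are proven in \S\ref{sec:averaging}.

\section{Preliminaries}\label{sec:prelim}

For a path $z$ we write $z_{s,t}=z_t-z_s$ and $[z]_k=\sup_{t\in[k,k+1]}|z_{k,t}|$, and $|z|_{\alpha;I}$ is its H\"older seminorm on $I$. The $L^p(\Omega)$-norm is $\|\cdot\|_p$, and $\mathcal F$ is the Fourier transform. Constants hidden in $\lesssim$ never depend on $\eps$, on points of the state space, or on time variables. A quantity is $O(j^{-\infty})$ if it is $\lesssim(1+j)^{-M}$ for every $M$.

We use Young's sewing estimate in the following form. Let $P=\{t_0<\dots<t_j\}$ and $\mu>1$, and let $A_{s,t}$ be elements of a Banach space with $\|A_{s,t}-A_{s,u}-A_{u,t}\|\le K|t-s|^\mu$ for all $s<u<t$ in $P$. Then
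\begin{equation}\label{eq:sewing}
\Big\|\sum_{i<j}A_{t_i,t_{i+1}}-A_{t_0,t_j}\Big\|\le C_\mu K|t_j-t_0|^\mu.
\end{equation}

\subsection{Dissipative Drifts}

Let $L$ be such that $|b(x,y)-b(x',y')|\le L(|x-x'|+|y-y'|)$. Replacing $(\eps,b,\sigma)$ by $(\tau\eps,\tau b,\tau^{\hat H}\sigma)$ leaves \eqref{eq:fast} unchanged, is a linear time change in \eqref{eq:frozen}, and multiplies $L$, $D$, and $\kappa$ by $\tau$. Choosing $\tau$ small, we assume throughout that
\begin{equation}\label{eq:normalization}
L\le\tfrac14,\qquad L^2\le\tfrac\kappa4.
\end{equation}
Let $\mathcal D$ be the set of continuous $\fb:\R\times\R^n\to\R^n$ which are $L$-Lipschitz in $y$ and satisfy $\ip{\fb(t,y),y}\le D-\kappa|y|^2$. Testing with unit vectors gives $|\fb(t,0)|\le D+L$. Hence
\begin{equation}\label{eq:radial}
\ip{\fb(t,ue),e}\le C-\kappa u\qquad\text{for all }u\ge0,\ |e|=1.
\end{equation}
If $dy_t=\fb(t,y_t)\,dt+dz_t$ with $z$ continuous, we differentiate $|y_t-z_{k,t}|$ and use \eqref{eq:radial} to find
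\begin{equation}\label{eq:lyapunov}
|y_t|\le e^{-\kappa(t-k)}|y_k|+C\big(1+[z]_k\big),\qquad t\in[k,k+1].
\end{equation}
In particular, the moments of the fast motion are bounded uniformly in time and in the slow input.

\subsection{Splitting the Fast Noise}\label{sec:splitting}

Put $N=\sigma\hat B$. For a compactly supported step function $\phi:\R\to\R^n$, let $N(\phi)=\int\ip{\phi,dN}$, and use the same notation for other processes. We have the spectral formula
\begin{equation}\label{eq:spectral}
\E N(\phi)^2=c_{\hat H}\int_\R|\sigma^\top\mathcal F\phi(\omega)|^2|\omega|^{1-2\hat H}\,d\omega.
\end{equation}
Let $\Lambda(t)=(1-|t|)_+$. Given i.i.d.\ $\mathcal N(0,a^2\mathrm{Id}_n)$ vectors $\xi_k,\zeta_k$, $k\in\Z$, set
\[
U_t=\sum_k\xi_k\Lambda(t-k),\qquad U'_t=\sum_k\zeta_k\Lambda(2t-2k+1).
\]
Thus $U$ interpolates the $\xi_k$ linearly, and $\zeta_k$ multiplies a bump supported in $[k-1,k]$.

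\begin{lemma}\label{lem:splitting}
For small $a>0$ there is a continuous centered Gaussian process $V$, independent of $(\xi,\zeta)$, such that the increments of $V+U+U'$ and of $N$ have the same joint law. Moreover, $\E N(\phi)^2\le2\,\E V(\phi)^2$ for all $\phi$.
\end{lemma}

\begin{proof}
Let $\psi$ be the derivative of either of the two tent functions, so that $|\mathcal F\psi(\omega)|\lesssim|\omega|/(1+\omega^2)$. Since $\hat H<1$,
\[
\sup_\omega\sum_{j\in\Z}|\mathcal F\psi(\omega+2\pi j)|^2\,|\omega+2\pi j|^{2\hat H-1}<\infty.
\]
The integrals $\int\phi(t)\psi(t-k)\,dt$ are the Fourier coefficients of the periodization of $\mathcal F\phi\,\overline{\mathcal F\psi}$. By Parseval's identity and the Cauchy--Schwarz inequality,
\[
\sum_k\Big|\int\phi(t)\psi(t-k)\,dt\Big|^2\lesssim\int_0^{2\pi}\Big|\sum_j\big(\mathcal F\phi\,\overline{\mathcal F\psi}\big)(\omega+2\pi j)\Big|^2d\omega\lesssim\int_\R|\mathcal F\phi|^2|\omega|^{1-2\hat H}\,d\omega.
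\]
For small $a$, \eqref{eq:spectral} thus gives $\E(U+U')(\phi)^2\le\frac12\E N(\phi)^2$. The difference of the covariances of $N$ and $U+U'-(U+U')_0$ is therefore positive semi-definite. We let $V$ have this covariance. It has a continuous version by Kolmogorov's criterion.
\end{proof}

Let $\fH\subset L^2(\Omega)$ be the closed span of the increments of $V$, and let $\fH_I$ be the closed span of its increments within an interval $I$. For fBm itself, sharper forms of the next bound are in \cite{NS09}.

\begin{lemma}\label{lem:angle}
Let $I\ni r$ and $I'\ni r'$ be intervals of length $j\ge2$. For $u\in\fH_I$ and $u'\in\fH_{I'}$,
\[
|\ip{u,u'}_\fH|\lesssim j^2(1+|r-r'|)^{2\hat H-2}\|u\|_\fH\|u'\|_\fH.
\]
\end{lemma}

\begin{proof}
For $|r-r'|\le4j$ this follows from the Cauchy--Schwarz inequality. Otherwise the intervals are at distance $\delta\ge|r-r'|/2\ge2j$. Let $u=V(\phi)$ and $u'=V(\phi')$, with $\phi,\phi'$ supported in $I,I'$. The restrictions of $U+U'$ to $I$ and $I'$ are independent, so
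\[
\ip{u,u'}_\fH=\E N(\phi)N(\phi')=\hat H(2\hat H-1)\iint\ip{\sigma^\top\phi(s),\sigma^\top\phi'(s')}\,|s-s'|^{2\hat H-2}\,ds\,ds'.
\]
We claim that this is $\lesssim(\delta/j)^{2\hat H-2}\|N(\phi)\|_2\|N(\phi')\|_2$. By self-similarity we may rescale to $j=1$ and $\delta\ge2$. Multiply the kernel by smooth cutoffs around $I$ and $I'$. The product has a Fourier transform $\lesssim\delta^{2\hat H-2}(1+\omega^2)^{-1}(1+\omega'^2)^{-1}$. The claim follows from \eqref{eq:spectral} and the Cauchy--Schwarz inequality, since $|\omega|^{2\hat H-1}(1+\omega^2)^{-2}$ is integrable. Finally, $\|N(\phi)\|_2\le\sqrt2\|u\|_\fH$, and likewise for $u'$.
\end{proof}

Our statements depend only on the joint law of the noises and the initial condition. We therefore work on a space carrying independent $V,\xi,\zeta$, a two-sided Wiener process $W$, and a uniform random variable $\upsilon$. We set
\[
N_t=(V+U+U')_{0,t},\qquad B_t=\alpha_H\int_\R\Big((t-u)_+^{H-\frac12}-(-u)_+^{H-\frac12}\Big)\,dW_u,
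\]
the latter being the Mandelbrot--van Ness representation. An admissible initial condition is realized as a measurable function of $(B|_{\R_-},N|_{\R_-},\upsilon)$. We need two completed filtrations:
\[
\G_k=\sigma\big(V,W,\upsilon,(\xi_i,\zeta_i)_{i\le k}\big),\ k\in\Z,\qquad\cH_t=\sigma\big(V,\xi,\zeta,\upsilon,(W_{s,t})_{s\le t}\big),\ t\ge0.
\]
The increments of $N$ up to time $k$ are $\G_k$-measurable. We write $\E_k$ for integration over $(\xi_i,\zeta_i)_{i>k}$. This is a version of $\E[\,\cdot\,|\,\G_k]$ which is defined for all values of any parameters at once. Similarly, $\E^\zeta_k$ is integration over $(\zeta_i)_{i>k}$ alone.

\section{The Fast Dynamics in a Frozen Environment}\label{sec:fast}

\subsection{A Doeblin Condition}

Fix $\fb\in\mathcal D$ and a \emph{deterministic} continuous path $w$. Let $Y^y$ solve
\begin{equation}\label{eq:chain}
dY_t=\fb(t,Y_t)\,dt+dw_t+dU'_t,\qquad Y_0=y.
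\end{equation}
At integer times this is a time-inhomogeneous Markov chain. The bump in $U'$ returns to zero, so it moves $Y_1$ only through the drift. Dissipativity guarantees that it does so.

\begin{lemma}\label{lem:doeblin}
Let $\mathsf m$ be the uniform distribution on the unit ball. For each $R>0$ there is a $\delta\in(0,1)$ such that $\law(Y_1^y)\ge\delta\mathsf m$ whenever $\fb\in\mathcal D$, $|y|\le R$, and $[w]_0\le R$.
\end{lemma}

\begin{proof}
Put $\psi_t=\Lambda(2t-1)$, so that $\int_0^1\psi=\frac12$. For $z\in\R^n$ let $Z^z$ solve
\[
Z^z_t=y+w_{0,t}+\int_0^t\fb(s,Z^z_s+z\psi_s)\,ds,\qquad t\in[0,1].
\]
Then $Y^y_1=F(\zeta_1)$ with $F(z)=Z^z_1$. Since $L\le\frac14$, we have $|Z^z-Z^{z'}|_\infty\le L|z-z'|$. Hence $F$ is $1$-Lipschitz and $|Z^z|_\infty\le C_R+L|z|$. For $e=z/|z|$, \eqref{eq:radial} and \eqref{eq:normalization} give
\[
\ip{F(z),e}\le2R+\int_0^1\ip{\fb(s,z\psi_s),e}\,ds+L|Z^z|_\infty\le C'_R-\Big(\frac\kappa2-L^2\Big)|z|\le C'_R-\frac\kappa4|z|.
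\]
So there is an $R'$, depending only on $R$, such that $\ip{y^*-F(z),z}>0$ whenever $|z|=R'$ and $|y^*|\le1$. By Brouwer's theorem, $F(\{|z|\le R'\})$ contains the unit ball. A $1$-Lipschitz map does not increase Lebesgue measure. For every Borel subset $A$ of the unit ball we obtain
\[
\Leb\big(F^{-1}(A)\cap\{|z|\le R'\}\big)\ge\Leb(A).
\]
The density of $\zeta_1$ is bounded below on $\{|z|\le R'\}$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:mixing}
For each $A>0$ there are $c,C>0$ with the following property. If $\fb\in\mathcal D$, $j\in\mathbb N$, and $\sum_{k=0}^{j-1}[w]_k\le Aj$, then
\[
\TV{\law(Y^y_{j+\cdot})-\law(Y^{y'}_{j+\cdot})}\le C(1+|y|+|y'|)e^{-cj}.
\]
\end{proposition}

\begin{proof}
The path after time $j$ is a function of $Y_j$ and the independent variables $(\zeta_i)_{i>j}$. It thus suffices to compare the laws at time $j$. We may assume $j\ge2$ and $|y|,|y'|\le e^{\kappa j/2}$, as the bound is trivial otherwise. Iterating \eqref{eq:lyapunov} gives
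\[
\sum_{j/2\le k<j}|Y^y_k|\lesssim j+\sum_{k=0}^{j-1}\big([w]_k+|\zeta_{k+1}|\big).
\]
By Chernoff's bound there is a $K=K(A)$ such that the left-hand side exceeds $Kj$ with probability at most $e^{-j}$. The same holds for $y'$.

Couple the two chains by a maximal coupling at every step, and call the coupled pair $(Y_k,Y'_k)$. Once equal, they stay equal. Put $R=12(2K+A)$ and call $k$ \emph{good} if $|Y_k|+|Y'_k|+[w]_k\le R$. The interval $[j/2,j)$ contains at least $j/3$ integers. Outside an event of probability $2e^{-j}$, at most $j/12$ of them fail to be good, so at least $j/4$ are good. By Lemma~\ref{lem:doeblin}, the chains agree after a good time with conditional probability at least $\delta$. If $G_k$ is the number of good times before $k$, then $\mathbf 1_{\{Y_k\ne Y'_k\}}(1-\delta)^{-G_k}$ is therefore a supermartingale. Hence $\prob(Y_j\ne Y'_j)\le2e^{-j}+(1-\delta)^{j/4}$.
\end{proof}

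From now on $w=V+U$, and $\nu=\min(1,2-2\hat H)$.

\begin{lemma}\label{lem:bad}
There are $A,c>0$ such that the events $\mathcal B_{k,l}=\big\{\sum_{i=k}^{l-1}[w]_i>A(l-k)\big\}$ satisfy $\prob(\mathcal B_{k,l})\le e^{-c(l-k)^\nu}$ for all integers $k\le l$.
\end{lemma}

\begin{proof}
Let $j=l-k\ge1$. The sum is the supremum of the centered Gaussian variables $\sum_i\ip{e_i,w_{i,t_i}}$ over $|e_i|\le1$ and $t_i\in[i,i+1]$. By Jensen's inequality its mean is at most $j\,\E[N]_0$. The variances only increase if $w$ is replaced by $N$. For $|i-i'|\ge2$, the covariance of $N_{i,t_i}$ and $N_{i',t_{i'}}$ is $\lesssim|2\hat H-1|\,|i-i'|^{2\hat H-2}$. All variances are thus $\lesssim j^{\max(1,2\hat H)}=j^{2-\nu}$. Take $A=\E[N]_0+1$ and apply the Borell--TIS inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ergodic}}

\emph{Existence.} This is the Krylov--Bogolyubov argument, as in \cite{Hai05}. Let $\Phi_{s,t}$ be the flow. Average the law of $(\Phi_{-s,0}(0),N)$ over $s\in[0,S]$ and let $S\to\infty$. By \eqref{eq:lyapunov} the averages are tight, and their first marginals have bounded moments. Any limit point is invariant under the continuous maps $(y,N)\mapsto(\Phi_{0,t}(y),N_{t,t+\cdot})$. Admissibility amounts to the identity
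\[
\E[\phi(Y_0)G(N)]=\E\big[\phi(Y_0)\,\E[G(N)\,|\,N|_{\R_-}]\big]
\]
for bounded continuous $\phi$ and bounded measurable $G$. It passes to the limit because the law of $N$ is fixed.

\emph{Uniqueness and part (i).} Realize two admissible initial conditions $Y_0,Y'_0$ on the space of \S\ref{sec:splitting}. They are independent of $(\zeta_i)_{i\ge1}$. Conditionally on all other variables, both solutions are of the form \eqref{eq:chain} with the same $w$. Proposition~\ref{prop:mixing} gives
\begin{equation}\label{eq:two}
\TV{\law(Y_{j+\cdot})-\law(Y'_{j+\cdot})}\le\E\big[1\wedge C(1+|Y_0|+|Y'_0|)e^{-cj}\big]+\prob(\mathcal B_{0,j}).
\end{equation}
The right-hand side tends to zero, which proves uniqueness. Taking $Y'$ stationary and $j=\lfloor t\rfloor$ proves \eqref{eq:tv}.

\emph{Part (ii).} Normalize so that \eqref{eq:normalization} holds for the constants in \eqref{eq:offdiag}, and condition as before. Let $z$ solve $dz_t=b(z_t)\,dt+dw_t$ with $z_0=Y'_0$. This path is deterministic under the conditioning. By \eqref{eq:offdiag}, the drift $\fb(t,y)=b(z_t+y)-b(z_t)$ belongs to $\mathcal D$. Both $Y-z$ and $Y'-z$ solve \eqref{eq:chain} with this drift and with $0$ in place of $w$. Hence \eqref{eq:two} holds without its last term.

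\emph{Part (iii).} Take $\sigma=1$ and $b(y)=-y+\chi(y)$. For each $m\in\{1,4,16,\dots\}$, let $\chi=3m$ on $[6m,8m]$ and $\chi(5m)=\chi(9m)=0$, with $\chi$ linear in between. Let $\chi=0$ elsewhere. Then $b$ is Lipschitz and $b(y)y\le-y^2/2$.

Fix $t\ge2$, put $\beta_s=\hat B_s-4ms$, and let $O(\beta)$ solve $dO=-O\,ds+d\beta$ with $O_0=0$. Consider the symmetric set of paths $\mathcal A=\{\beta:\sup_{s\le t}|O_s(\beta)|\le m\}$. By \eqref{eq:lyapunov} and the Gaussian tails of $[\hat B]_k$, we can choose $m\asymp\sqrt{\log t}$ with $\prob(\hat B\in\mathcal A)\ge\frac12$. The path $s\mapsto s$ has a finite Cameron--Martin norm on $[0,1]$ by \eqref{eq:spectral}. By scaling, its norm on $[0,t]$ is $Ct^{1-\hat H}$. The Cameron--Martin formula and the symmetry of $\mathcal A$ give
\[
\prob(\beta\in\mathcal A)\ge\tfrac12\exp\big(-Cm^2t^{2-2\hat H}\big).
\]
On this event, the solutions started at $4m$ and $7m$ are $Y^{4m}=4m+O(\beta)$ and $Y^{7m}=7m+O(\beta)$ up to time $t$. Since $Y^{4m}\le Y^{7m}$ always holds,
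\[
\prob(Y^{4m}_t\le5m)-\prob(Y^{7m}_t\le5m)=\prob(Y^{4m}_t\le5m<Y^{7m}_t)\ge\tfrac12\exp\big(-Ct^{2-2\hat H}\log t\big).
\]
For large $t$ this contradicts \eqref{eq:tv} if $\nu>2-2\hat H$.\qed

\begin{remark}\label{rem:wasserstein}
If $\E|Y_0|^{2p}<\infty$, the $p$-Wasserstein distance between $\law(Y_t)$ and $\pi$ is also $\lesssim e^{-c't^\nu}$. Indeed, its $p$-th power is at most $2^{p-1}\int|y|^p\,d|\law(Y_t)-\pi|$ by \cite[Theorem 6.15]{Vil09}. Now use the Cauchy--Schwarz inequality, \eqref{eq:lyapunov}, and \eqref{eq:tv}.
\end{remark}

\subsection{A Feedback Control}\label{sec:feedback}

We return to Condition~\ref{cond:b} and write $\Phi^x_{s,t}$ for the flow of $dY=b(x,Y)\,dt+dN$. The constants above do not depend on $x$. For integers $k\le l$, $r\ge l$, and $|\phi|\le1$, Proposition~\ref{prop:mixing} gives
\begin{equation}\label{eq:quenched}
\Big|\E^\zeta_k\big[\phi(\Phi^x_{k,r}(y))-\phi(\Phi^x_{k,r}(0))\big]\Big|\le(1+|y|)\Upsilon_{k,l},\qquad\Upsilon_{k,l}=C\big(e^{-c(l-k)}+\mathbf 1_{\mathcal B_{k,l}}\big).
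\end{equation}
By Lemma~\ref{lem:bad}, $\|\Upsilon_{k,l}\|_p=O((l-k)^{-\infty})$ for every $p$.

The flow may separate nearby points exponentially fast. To compare their laws we use the variables $\xi_i$. Fix $k,x,x',y,y'$ and put $Y_t=\Phi^x_{k,t}(y)$. Define $\rho$ and $\eta$ by $\rho_k=y'-y$ and
\begin{equation}\label{eq:feedback}
\dot\rho_t=b(x',Y_t+\rho_t)-b(x,Y_t)-\rho_i\quad\text{for }t\in(i,i+1),\qquad\eta_i=-\sum_{k\le j<i}\rho_j.
\end{equation}
Then $Y+\rho$ is what $\Phi^{x'}_{k,\cdot}(y')$ becomes when $\xi_i$ is replaced by $\xi_i+\eta_i$ for all $i>k$. Note that $\eta_i$ is $\G_{i-1}$-measurable.

Suppose more generally that $\dot\rho_t=e_t-\rho_i$ on $(i,i+1)$, with $|e_t|\le L|\rho_t|+\delta$. Then $\rho_t=(i+1-t)\rho_i+\int_i^te_s\,ds$, and $L\le\frac14$ yields
\begin{equation}\label{eq:recursion}
\sup_{[i,i+1]}|\rho|\le2(|\rho_i|+\delta),\qquad|\rho_{i+1}|\le\tfrac12|\rho_i|+2\delta.
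\end{equation}
For \eqref{eq:feedback} this applies with $\delta=L|x-x'|$.

The cost of a shift is given by the discrete Girsanov formula. Let $\eta_{k+1},\dots,\eta_l$ be predictable with $\sum|\eta_i|^2\le S^2$ for a constant $S\le1$. Put
\[
M=-a^{-2}\sum_i\ip{\eta_i,\xi_i},\qquad\cE=\exp\Big(M-\tfrac12a^{-2}\sum_i|\eta_i|^2\Big).
\]
For bounded $F$, which may also depend on $V$, $\zeta$, and $\G_k$,
\begin{equation}\label{eq:girsanov}
\E_kF(\xi)=\E_k[F(\xi+\eta)\cE],\qquad\E_k|\cE-1|^2\lesssim S^2,\qquad\E_k|\cE-1-M|\lesssim S^2.
\end{equation}
The two bounds follow from $\E_ke^{uM}\le e^{u^2S^2/(2a^2)}$, $u\in\R$.

\begin{lemma}\label{lem:polynomial}
If $h$ is bounded and Lipschitz, then for $r\ge k$,
\[
\big|\E_kh(x,\Phi^x_{k,r}(y))-\E_kh(x',\Phi^{x'}_{k,r}(y'))\big|\lesssim(1+r-k)^{3/2}\big(|x-x'|+|y-y'|\big).
\]
\end{lemma}

\begin{proof}
Let $\delta=|x-x'|+|y-y'|$ and use \eqref{eq:feedback} up to time $l=\lceil r\rceil$. By \eqref{eq:recursion}, $|\rho|\lesssim\delta$, so we can take $S=C(1+r-k)^{3/2}\delta$. If $S>1$, the claim follows from the boundedness of $h$. Otherwise the second expectation equals $\E_k[h(x',Y_r+\rho_r)\cE]$, and \eqref{eq:girsanov} applies.
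\end{proof}

\begin{proposition}\label{prop:lipschitz}
If $h$ is bounded and Lipschitz, then so is $\bar h$.
\end{proposition}

\begin{proof}
Let $\phi$ be bounded and Lipschitz. By Theorem~\ref{thm:ergodic} it suffices to show that
\[
\big|\E\big[\phi(\Phi^x_{0,l}(0))-\phi(\Phi^{x'}_{0,l}(0))\big]\big|\lesssim|x-x'|
\]
uniformly in $l$. Changing the parameter on one unit interval at a time, we write the expectation as $\sum_{k=1}^lT_k$, where
\[
T_k=\E\big[\phi(\Phi^x_{k,l}(y))-\phi(\Phi^x_{k,l}(y'))\big],\qquad y=\Phi^x_{k-1,k}\big(\Phi^{x'}_{0,k-1}(0)\big),\quad y'=\Phi^{x'}_{0,k}(0).
\]
The points $y,y'$ are $\G_k$-measurable, have bounded moments, and satisfy $|y-y'|\le\delta:=C|x-x'|$. Let $j=l-k$ and $i=k+\lceil j/2\rceil$, and define
\[
\Theta(z)=\E^\zeta_i\big[\phi(\Phi^x_{i,l}(z))-\phi(\Phi^x_{i,l}(0))\big].
\]
With $Y_i=\Phi^x_{k,i}(y)$ and $Y'_i=\Phi^x_{k,i}(y')$ we have $T_k=\E[\Theta(Y_i)-\Theta(Y'_i)]$. By \eqref{eq:quenched}, both $\|\Theta(Y_i)\|_2$ and $\|\Theta(Y'_i)\|_2$ are $O(j^{-\infty})$. By Gr\"onwall's inequality, $\Theta$ has Lipschitz constant $\lesssim e^{Lj/2}$.

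Apply \eqref{eq:feedback}, with both parameters equal to $x$, up to time $i$, and then put $\eta_{i+1}=\dots=\eta_l=\eta_i$. This shift preserves the increments of $U$ on $[i,l]$, and hence the random function $\Theta$. By \eqref{eq:recursion}, $|\rho_i|\le2^{-j/2}\delta$, and we can take $S=2\delta\sqrt j$. If $S>1$, then $|T_k|\le S\,O(j^{-\infty})$. If $S\le1$, then
\[
T_k=\E\big[\big(\Theta(Y_i)-\Theta(Y_i+\rho_i)\big)\cE\big]+\E\big[\Theta(Y_i)(1-\cE)\big],
\]
so that $|T_k|\lesssim(e^L/2)^{j/2}\delta+S\,O(j^{-\infty})$. In both cases $|T_k|\le\delta\,O(j^{-\infty})$, which is summable in $j$.
\end{proof}

\subsection{The Quenched Equilibrium}

Let $h$ be bounded and Lipschitz. For $r\in[l,l+1)$ and $j\ge0$, set
\[
h_j(r,x)=\E\big[h(x,\Phi^x_{l-j,r}(0))\,\big|\,V\big]=\E_{l-j-1}h(x,\Phi^x_{l-j,r}(0)).
\]
Put $d_0=h_0$ and $d_j=h_j-h_{j-1}$. The variable $d_j(r,x)$ depends only on the increments of $V$ within $[l-j,l+1]$. Below, the norm $|\cdot|_{\C^\theta}$ includes the supremum over $\R^d$.

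\begin{proposition}\label{prop:equilibrium}
Let $p\ge1$ and $\theta\in(0,1)$.
\begin{enumerate}
\item Uniformly in $r$, $\big\|\,|d_j(r,\cdot)|_{\C^\theta}\big\|_p=O(j^{-\infty})$. The sum $h^V=\sum_jd_j$ satisfies $\E h^V(r,x)=\bar h(x)$.
\item For $r\ge k$, let $m_k(r;x,y)=\E_kh(x,\Phi^x_{k,r}(y))-h^V(r,x)$. Let $x,x',y,y'$ be random variables, with $y,y'$ having moments of all orders. Then, with constants depending on these moments,
\begin{align*}
\|m_k(r;x,y)\|_p&=O((r-k)^{-\infty}),\\
\|m_k(r;x,y)-m_k(r;x',y')\|_p&\le O((r-k)^{-\infty})\,\big\|\,|x-x'|+|y-y'|\,\big\|_{2p}^\theta.
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $k<l$. Apply \eqref{eq:quenched} from time $k+1$, with the initial point $\Phi^x_{k,k+1}(y)$, and bound this point by \eqref{eq:lyapunov}. We obtain, for all $x$ and $y$,
\begin{equation}\label{eq:compare}
\big|\E_kh(x,\Phi^x_{k,r}(y))-h_{l-k-1}(r,x)\big|\lesssim(1+|y|)\,\E_k\big[(1+[N]_k)\Upsilon_{k+1,l}\big].
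\end{equation}
The last factor is $O((l-k)^{-\infty})$ in every $L^p$. Taking $y=0$ and conditioning on $V$ gives $\|\sup_x|d_j(r,x)|\|_p=O(j^{-\infty})$. By Lemma~\ref{lem:polynomial}, $d_j(r,\cdot)$ has Lipschitz constant $\lesssim(1+j)^{3/2}$. Interpolation proves the bound in (i). Since $N$ has stationary increments, $\E h_j(r,x)\to\bar h(x)$ by Theorem~\ref{thm:ergodic}.

By \eqref{eq:compare} and (i), $|m_k(r;x,y)|\le(1+|y|)\Xi$ for all $x,y$, where $\Xi$ is $O((r-k)^{-\infty})$ in every $L^p$. This is the first bound in (ii). By Lemma~\ref{lem:polynomial} and (i), the $\sqrt\theta$-H\"older constant of $m_k(r;\cdot,\cdot)$ is $\lesssim(1+r-k)^{3/2}$ in every $L^p$. This gives two bounds on the difference. Take their geometric mean with weights $1-\sqrt\theta$ and $\sqrt\theta$, and apply H\"older's inequality.
\end{proof}

\section{The Averaging Principle}\label{sec:averaging}

Until \S\ref{sec:proof} we work on the fast time scale. By self-similarity, $(X_t,Y_t)=(X^\eps_{\eps t},Y^\eps_{\eps t})$ solves
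\begin{equation}\label{eq:system}
dX_t=\eps^H\bh(X_t,Y_t)\,d\bB_t,\qquad dY_t=b(X_t,Y_t)\,dt+dN_t,
\end{equation}
where $\bh=(f,g)$ and $\bB_t=(\eps^{1-H}t,B_t)$, and the rescaled noises are realized as in \S\ref{sec:splitting}. The time horizon is $J=\lceil T/\eps\rceil$. A \emph{solution} is a continuous pair, adapted to the noises and the initial condition, such that $X$ is locally H\"older of every order less than $H$.

\subsection{Solution Theory}

We start with a simple form of the Wiener--Young estimate of \cite{HL20}.

\begin{lemma}\label{lem:integral}
Let $2\le p<q$ and $0\le t-s\le1$. Let $(\phi_r)_{r\in[s,t]}$ be $\cH_s$-measurable and continuous in $L^q$. Then the Riemann sums of $\int_s^t\phi\,d\bB$ converge in $L^p$. These sums and their limit have $L^p$-norm $\lesssim|t-s|^H\sup_r\|\phi_r\|_q$.
\end{lemma}

\begin{proof}
It suffices to prove the bound for step processes and for the integrator $B$. Write $B_{s,r}=\bar B_r+\tilde B_r$, where $\bar B$ is the contribution of $W$ before time $s$. The derivative of $\bar B$ is Gaussian, with standard deviation $C(r-s)^{H-1}$. The inequalities of H\"older and Minkowski thus bound $\int\phi\,d\bar B$. The process $\tilde B$ is independent of $\cH_s$, and its covariance is dominated by that of $B$. Given $\cH_s$, the integral $\int\phi\,d\tilde B$ is therefore Gaussian with variance $\lesssim\iint|\phi_r||\phi_{r'}||r-r'|^{2H-2}\,dr\,dr'$. Now apply Minkowski's inequality in $L^{p/2}$.
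\end{proof}

\begin{proposition}\label{prop:block}
The system \eqref{eq:system} has a unique global solution. For $p\ge1$, $\beta<H$, $k\ge0$, and $s,t\in[k,k+1]$,
\begin{gather}
\|X_{s,t}\|_p\lesssim\eps^H|t-s|^H,\qquad\big\|\,|X|_{\beta;[k,k+1]}\big\|_p\lesssim\eps^H,\label{eq:block1}\\
\Big\|X_{k,k+1}-\eps^H\int_k^{k+1}\bh\big(X_k,\Phi^{X_k}_{k,r}(Y_k)\big)\,d\bB_r\Big\|_p\lesssim\eps^{H+\frac12}.\label{eq:block2}
\end{gather}
\end{proposition}

\begin{proof}
We may assume $\frac12<\beta<H-\frac1p$. Fix $\vartheta<1$ with $\vartheta\beta\ge\frac12$.

\emph{Step 1: the integral.} Let $X$ be any $(\cH_t)$-adapted process with $K=\|\,|X|_{\beta;[k,k+1]}\|_p<\infty$, and let $Y$ solve the second equation in \eqref{eq:system}. Put
\[
A_{s,t}=\int_s^t\bh\big(X_s,\Phi^{X_s}_{s,r}(Y_s)\big)\,d\bB_r.
\]
The difference $A_{s,t}-A_{s,u}-A_{u,t}$ is the integral over $[u,t]$ of an $\cH_u$-measurable process. By Gr\"onwall's inequality, this process is bounded by $C\min(1,|X|_\beta|t-s|^\beta)\le C(|X|_\beta|t-s|^\beta)^\vartheta$. Lemma~\ref{lem:integral} with $q=p/\vartheta$ gives
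\[
\|A_{s,t}-A_{s,u}-A_{u,t}\|_p\lesssim K^\vartheta|t-s|^{H+\frac12}.
\]
The same holds for the Riemann sums $A^P$ of these integrals along any partition $P\ni s,u,t$. For neighbours $u<u'$ in $P$ we have $A^P_{u,u'}=\bh(X_u,Y_u)\bB_{u,u'}$. By \eqref{eq:sewing}, the Riemann sum of $\bh(X,Y)$ over $[s,t]$ therefore differs from $A^P_{s,t}$ by $\lesssim K^\vartheta|t-s|^{H+1/2}$ in $L^p$. Apply this on each interval of a fixed fine partition and use $A^P\to A$. It follows that the Riemann sums converge in $L^p$ and that
\begin{equation}\label{eq:germ}
\Big\|\int_s^t\bh(X_r,Y_r)\,d\bB_r-A_{s,t}\Big\|_p\lesssim K^\vartheta|t-s|^{H+\frac12}.
\end{equation}

\emph{Step 2: local solutions.} Let $Z=Y-N$ and $G_t(x,z)=\int_0^tg(x,z+N_r)\,dB_r$. Apply Lemma~\ref{lem:integral} to the spatial increments of $g$ and $Dg$. By Kolmogorov's criterion, $G$ has a version which is locally $\beta'$-H\"older in time with values in $\C^{1+\theta}_{\mathrm{loc}}$, for all $\beta'<H$ and $\theta<1$. Again by Lemma~\ref{lem:integral}, $G_{s,t}(X_s,Z_s)$ differs from the $dB$-part of $A_{s,t}$ by $O(|t-s|^{1+H})$ in $L^p$. Hence $\int g(X,Y)\,dB$ equals the nonlinear Young integral $\int G(dr,X_r,Z_r)$. By stopping, this extends to all adapted $\beta$-H\"older processes $X$. So \eqref{eq:system} is equivalent to
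\[
dX_t=\eps f(X_t,Z_t+N_t)\,dt+\eps^HG(dt,X_t,Z_t),\qquad dZ_t=b(X_t,Z_t+N_t)\,dt.
\]
This is a nonlinear Young equation with a Lipschitz drift, and $\beta(1+\theta)>1$ for $\theta$ near $1$. Such an equation has a unique maximal solution, which can only end by leaving every compact set; see \cite{CG16} and \cite[\S3]{Gal23}. The solution is obtained by Picard iteration, and so it is adapted.

\emph{Step 3: a priori bounds.} Suppose that the solution exists up to time $k$. Stop $X$ when $|X|_{\beta;[k,t]}$ reaches a level $M$. By \eqref{eq:lyapunov}, there is no explosion before then. Apply Step 1 to the stopped process, for which $K\le M$. By \eqref{eq:germ}, Lemma~\ref{lem:integral}, and Kolmogorov's criterion, $K\le C\eps^H(1+K^\vartheta)$. Hence $K\lesssim\eps^H$ uniformly in $M$. Letting $M\to\infty$ rules out explosion on $[k,k+1]$. The bounds \eqref{eq:block1} and \eqref{eq:block2} now follow from \eqref{eq:germ}, since $\vartheta H\ge\frac12$.
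\end{proof}

\subsection{Uniform Bounds on the Slow Motion}

We apply Proposition~\ref{prop:equilibrium} to the components of $\bh$, and define
\[
I_k=\int_k^{k+1}\Big(\bh\big(X_k,\Phi^{X_k}_{k,r}(Y_k)\big)-\bh^V(r,X_k)\Big)\,d\bB_r,\qquad\Gamma_{k,l}(x)=\int_k^l\big(\bh^V(r,x)-\bar\bh(x)\big)\,d\bB_r.
\]
The integrands are continuous in every $L^q$ on each unit interval. Since $\eps^{1/2}(l-k)\lesssim\sqrt{l-k}$ for $0\le k<l\le J$, summing \eqref{eq:block2} gives
\begin{equation}\label{eq:decomposition}
X_{k,l}=\eps^H\sum_{i=k}^{l-1}\Big(I_i+\Gamma_{i,i+1}(X_i)+\bar\bh(X_i)\bB_{i,i+1}\Big)+O_{L^p}\big(\eps^H\sqrt{l-k}\big).
\end{equation}
The first term in the sum contains the feedback, and the second contains the memory of $\hat B$.

\subsubsection{The Martingale Part}

\begin{proposition}\label{prop:martingale}
For $p\ge2$ and $0\le k<l\le J$, we have $\big\|\sum_{i=k}^{l-1}I_i\big\|_p\lesssim\sqrt{l-k}$.
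\end{proposition}

\begin{proof}
Let $\tilde Y_{i+1}=\Phi^{X_i}_{i,i+1}(Y_i)$ and define the correctors
\[
\chi_i=\sum_{j\ge i}\int_j^{j+1}m_i(r;X_i,Y_i)\,d\bB_r,\qquad\tilde\chi_{i+1}=\sum_{j\ge i+1}\int_j^{j+1}m_{i+1}(r;X_i,\tilde Y_{i+1})\,d\bB_r.
\]
Each integrand is measurable with respect to $\cH_j$. By Lemma~\ref{lem:integral} and Proposition~\ref{prop:equilibrium}(ii), the series converge and are bounded in $L^p$. By \eqref{eq:block1} and Gr\"onwall's inequality, $|X_{i,i+1}|+|Y_{i+1}-\tilde Y_{i+1}|$ is $\lesssim\eps^H$ in every $L^q$. The same two results, with $\theta=1/(2H)$, therefore give
\[
\|\chi_{i+1}-\tilde\chi_{i+1}\|_p\lesssim\eps^{1/2}.
\]
The whole paths of $B$ and $V$ are $\G_i$-measurable, so $\E_i$ commutes with Riemann sums and hence with the integrals. The flow property then yields $\E_i[I_i+\tilde\chi_{i+1}]=\chi_i$. Thus $M_i=I_i+\tilde\chi_{i+1}-\chi_i$ is a martingale difference sequence for $(\G_{i+1})$, bounded in $L^p$. Finally,
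\[
I_i=M_i+(\chi_i-\chi_{i+1})+(\chi_{i+1}-\tilde\chi_{i+1}).
\]
By Burkholder's inequality, the sum has norm $\lesssim\sqrt{l-k}+1+\eps^{1/2}(l-k)$.
\end{proof}

\subsubsection{The Long-Memory Part}

For $\ell\ge1$, let $\Sigma(\ell)=\ell^{H-\gamma}$ if $H+\hat H\ne\frac32$, and $\Sigma(\ell)=\sqrt{\ell\log(1+\ell)}$ otherwise. Then $\Sigma(\ell)/\sqrt\ell$ is nondecreasing, $\Sigma(\ell)\lesssim\ell^H$, and
\begin{equation}\label{eq:Sigma}
\int_0^\ell\!\!\int_0^\ell|r-r'|^{2H-2}(1+|r-r'|)^{2\hat H-2}\,dr\,dr'\lesssim\Sigma(\ell)^2.
\end{equation}

\begin{proposition}\label{prop:memory}
For $p\ge2$, $\theta\in(0,1)$, and $0\le k<l\le J$,
\[
\|\Gamma_{k,l}(x)\|_p\lesssim\Sigma(l-k),\qquad\|\Gamma_{k,l}(x)-\Gamma_{k,l}(x')\|_p\lesssim\Sigma(l-k)|x-x'|^\theta.
\]
\end{proposition}

\begin{proof}
On the Gaussian space of $V$, let $\mathsf D$ be the Malliavin derivative and $\mathsf L$ the Ornstein--Uhlenbeck generator. Put $\cR F=\mathsf D(-\mathsf L)^{-1/2}(F-\E F)$. Meyer's inequalities \cite[\S1.5]{Nua06} state that
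\[
\|\cR F\|_{L^p(\Omega;\fH)}\asymp\|F-\E F\|_p,\qquad 1<p<\infty.
\]
If $F$ depends only on the increments of $V$ within $I$, its chaos expansion shows that $\cR F\in\fH_I$ almost surely.

Let $F_r$ be a component of $d_j(r,x)$ or of $d_j(r,x)-d_j(r,x')$. Consider a Riemann sum $S=\sum_i(F_{r_i}-\E F_{r_i})\Delta_i$ over $[k,l]$, where the $\Delta_i$ are increments of one component of $\bB$. These are independent of $V$, and either centered Gaussian or deterministic. In both cases
\[
0\le\E\Delta_i\Delta_{i'}\lesssim\int_{r_i}^{r_{i+1}}\!\!\int_{r_{i'}}^{r_{i'+1}}|r-r'|^{2H-2}\,dr'\,dr;
\]
in the deterministic case we use $|r-r'|\lesssim1/\eps$. Apply Meyer's inequality given $B$, and then the equivalence of moments of Hilbert-valued Gaussian variables given $V$. This gives
\[
\|S\|_p^2\lesssim\Big\|\sum_i\cR F_{r_i}\Delta_i\Big\|^2_{L^p(\Omega;\fH)}\lesssim\sum_{i,i'}\big\|\ip{\cR F_{r_i},\cR F_{r_{i'}}}_\fH\big\|_{p/2}\,\E\Delta_i\Delta_{i'}.
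\]
By Lemma~\ref{lem:angle} and Meyer's inequality again,
\[
\big\|\ip{\cR F_r,\cR F_{r'}}_\fH\big\|_{p/2}\lesssim(2+j)^2(1+|r-r'|)^{2\hat H-2}\|F_r\|_p\|F_{r'}\|_p.
\]
Letting the mesh tend to zero and using \eqref{eq:Sigma}, we get
\[
\Big\|\int_k^l(F_r-\E F_r)\,d\bB_r\Big\|_p\lesssim(2+j)\,\Sigma(l-k)\sup_r\|F_r\|_p.
\]
Since $\bh^V-\bar\bh=\sum_j(d_j-\E d_j)$, it remains to sum over $j$ using Proposition~\ref{prop:equilibrium}(i).
\end{proof}

\subsubsection{The Remainder}

We return to the slow time scale in the next statement. Define, with a Young integral,
\[
R^\eps_t=X^\eps_t-X_0-\int_0^t\bar f(X^\eps_s)\,ds-\int_0^t\bar g(X^\eps_s)\,dB_s.
\]

\begin{proposition}\label{prop:remainder}
For $p\ge2$ and $s,t\in[0,T]$,
\[
\|X^\eps_{s,t}\|_p\lesssim|t-s|^H,\qquad\|R^\eps_{s,t}\|_p\lesssim\min\big(|t-s|^H,\ r_\eps|t-s|^{H-\gamma}\big).
\]
\end{proposition}

\begin{proof}
We argue in fast time. Fix $\theta>1/(2H)$ and $\iota>0$ with $\theta+\iota<1$. By Proposition~\ref{prop:memory} and Kolmogorov's criterion, the $\C^\theta$-norm of $\Gamma_{k,l}$ on the cube $z+[-2,2]^d$ is $\lesssim\Sigma(l-k)$ in every $L^q$, uniformly in $z\in\Z^d$. For $q>d/\iota$, sum the $q$-th powers of these norms against $(1+|z|)^{-\iota q}$. We obtain random variables $\Xi_{k,l}$ with $\|\Xi_{k,l}\|_q\lesssim\Sigma(l-k)$ for all $q$, such that
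\[
|\Gamma_{k,l}(x)|\le\Xi_{k,l}(1+|x|)^\iota,\qquad|\Gamma_{k,l}(x)-\Gamma_{k,l}(x')|\le\Xi_{k,l}(1+|x|+|x'|)^\iota|x-x'|^\theta.
\]
Let
\[
K=1+\max_{0\le k<l\le J}\frac{\|X_{k,l}\|_p}{(\eps(l-k))^H},
\]
which is finite by \eqref{eq:block1}. Note that $\|X_k\|_p\lesssim K$. Put $A_{k,l}=\Gamma_{k,l}(X_k)$. H\"older's inequality gives $\|A_{k,l}\|_p\lesssim K^\iota\,\Sigma(l-k)$. For integers $k\le k'<u<l'\le l$ it also gives
\begin{align*}
\|A_{k',l'}-A_{k',u}-A_{u,l'}\|_p&=\|\Gamma_{u,l'}(X_{k'})-\Gamma_{u,l'}(X_u)\|_p\\
&\lesssim K^{\theta+\iota}\,\Sigma(l'-k')\big(\eps(l'-k')\big)^{\theta H}\lesssim K^{\theta+\iota}\,\Sigma(l-k)\Big(\frac{l'-k'}{l-k}\Big)^{\frac12+\theta H}.
\end{align*}
The last exponent exceeds $1$, so \eqref{eq:sewing} yields
\begin{equation}\label{eq:Gamma}
\Big\|\sum_{i=k}^{l-1}\Gamma_{i,i+1}(X_i)\Big\|_p\lesssim K^{\theta+\iota}\,\Sigma(l-k).
\end{equation}
By Proposition~\ref{prop:lipschitz}, the same argument applies to the field $\bar\bh(x)\bB_{k,l}$, with $(l-k)^H$ in place of $\Sigma(l-k)$. Inserting these bounds and Proposition~\ref{prop:martingale} into \eqref{eq:decomposition} gives $K\lesssim K^{\theta+\iota}$. Hence $K\lesssim1$. Together with \eqref{eq:block1}, this proves the first claim.

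For $s,t\in[i,i+1]$, Young's inequality and \eqref{eq:block1} give
\[
\Big\|\int_s^t\bar\bh(X_r)\,d\bB_r-\bar\bh(X_s)\bB_{s,t}\Big\|_p\lesssim\eps^H|t-s|.
\]
Consequently, $\|R^\eps_{\eps s,\eps t}\|_p\lesssim\eps^H|t-s|^H$ for $|t-s|\le1$. Moreover, \eqref{eq:decomposition}, Proposition~\ref{prop:martingale}, and \eqref{eq:Gamma} show that $\|R^\eps_{\eps s,\eps t}\|_p\lesssim\eps^H\Sigma(|t-s|)$ for $|t-s|\ge1$. These two bounds imply the second claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i)--(ii) and Corollary~\ref{cor:local}}\label{sec:proof}

The following deterministic estimate is a variant of the residue lemma of \cite{HL20}.

\begin{lemma}\label{lem:residue}
Let $F$ be bounded and Lipschitz, and let $G\in\C_b^{1+\theta}$ with $\theta\le1$. Let $\beta<1$ satisfy $(1+\theta)\beta>1$, and let $1-\beta<\alpha\le\beta$. Suppose that $z,\bar z,\mathfrak h,R\in\C^\beta([0,T])$, with $R_0=0$ and $|R|_\beta\le1$, and that
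\[
z_t=z_0+R_t+\int_0^tF(z_s)\,ds+\int_0^tG(z_s)\,d\mathfrak h_s.
\]
Let $\bar z$ solve the same equation with $R=0$. With $K=1+|\mathfrak h|_\beta$,
\[
|\bar z|_\beta\le CK^{1/\beta},\qquad|z-\bar z|_\alpha\le C\exp\big(CK^{1/\beta}\big)|R|_\alpha.
\]
\end{lemma}

\begin{proof}
Choose $\mu$ with $\mu^\beta K=c_0$, for a small constant $c_0$, and let $I=[s,s+\mu]\cap[0,T]$. Young's inequality gives $|z|_{\beta;I}\le CK+Cc_0|z|_{\beta;I}$. Hence $|z|_{\beta;I}\lesssim K$, and likewise for $\bar z$. As $\lesssim K^{1/\beta}$ such intervals cover $[0,T]$, the first bound follows.

The difference $\Delta=z-\bar z$ solves $d\Delta=dR+(dM)\Delta$, where $dM=P\,dt+Q\,d\mathfrak h$. Here $P$ is bounded by the Lipschitz constant of $F$, and $Q=\int_0^1DG(\bar z+u\Delta)\,du$. Since $|Q|_\infty+\mu^{\theta\beta}|Q|_{\theta\beta;I}\lesssim1$, we have $|M|_{\beta;I}\lesssim K$. Another use of Young's inequality gives
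\[
\mu^\alpha|\Delta|_{\alpha;I}\le\mu^\alpha|R|_\alpha+Cc_0\big(|\Delta_s|+\mu^\alpha|\Delta|_{\alpha;I}\big).
\]
For small $c_0$ this implies $\mu^\alpha|\Delta|_{\alpha;I}\le2\mu^\alpha|R|_\alpha+|\Delta_s|$. Iterating over consecutive intervals proves the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)--(ii)]
Part (i) is contained in Proposition~\ref{prop:block}, Theorem~\ref{thm:ergodic}, and Proposition~\ref{prop:lipschitz}. Under the assumption of (ii), \eqref{eq:averaged} is well posed by \cite{NR02}. Since $H-\gamma\ge\frac12$, we may assume $\alpha>1-H$. Choose $\beta<H$ so close to $H$ that Lemma~\ref{lem:residue} applies.

By Proposition~\ref{prop:remainder}, $\|R^\eps_{s,t}\|_q\lesssim r_\eps^\mu|t-s|^{H-\mu\gamma}$ for all $q$ and all $\mu\in[0,1]$. Kolmogorov's criterion shows that $|R^\eps|_\alpha$ is bounded in every $L^q$ by a multiple of the claimed rate. It also shows that $|R^\eps|_\beta$ is bounded in every $L^q$ by a fixed positive power of $\eps$. Hence $\prob(|R^\eps|_\beta>1)\lesssim\eps^M$ for every $M$.

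On the event $\{|R^\eps|_\beta\le1\}$ we apply Lemma~\ref{lem:residue} and H\"older's inequality. The factor $\exp(C|B|_\beta^{1/\beta})$ has all moments by Fernique's theorem, because $1/\beta<2$. On the complement we use that $|X^\eps|_\alpha$ and $|\bar X|_\alpha$ are bounded in every $L^q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
Let $\varpi:\R^d\to\R^d$ be smooth and compactly supported, with $\varpi(x)=x$ for $|x|\le M$. Replace $x$ by $\varpi(x)$ in $f$, $g$, and $b$, and multiply the initial condition by $\mathbf 1_{\{|X_0|+|Y_0|\le M\}}$. The new averaged coefficients are $\bar f\circ\varpi$ and $\bar g\circ\varpi$, so Theorem~\ref{thm:main} applies to the modified system. Consider the event
\[
\Big\{|X_0|+|Y_0|\le M,\ \sup_{t\le T}|\bar X_t|\le M-1\Big\},
\]
whose probability tends to one as $M\to\infty$. On it, the original and modified solutions agree on $[0,T]$ as soon as the modified averaging error is less than $1$. Let $\eps\to0$, then $K\to\infty$, and then $M\to\infty$.
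\end{proof}

\subsection{Regularity of the Averaged Coefficients}

Theorem~\ref{thm:main}(iii) is a consequence of the following proposition. For related results under \eqref{eq:offdiag}, see \cite{LPS23}.

\begin{proposition}
Suppose that $b$ satisfies Condition~\ref{cond:b}, that $Db$ is $\theta_0$-H\"older with $\theta_0\in(0,1]$, and that $g\in\C_b^2$. Then $\bar g\in\C_b^{1+\theta}$ for every $\theta\in(0,\theta_0)$.
\end{proposition}

\begin{proof}
By the characterization of H\"older spaces through second differences \cite[Chapter V]{Ste70}, it suffices to show that $|\bar g(x+u)+\bar g(x-u)-2\bar g(x)|\lesssim|u|^{1+\theta}$ for small $u$. Let $j=\lceil|u|^{-(\theta_0-\theta)/3}\rceil$ and $F(x)=\E g(x,\Phi^x_{0,j}(0))$. By Theorem~\ref{thm:ergodic}, $|F-\bar g|_\infty=O(j^{-\infty})$. We may therefore replace $\bar g$ by $F$.

Apply \eqref{eq:feedback} with $k=0$, $y=y'=0$, and $x'=x\pm u$, and mark the resulting objects by $\pm$. Then $|\rho^\pm|\lesssim|u|$, and \eqref{eq:girsanov} holds with $S=Cj^{3/2}|u|\le1$. By Taylor's formula, $\rho=\rho^++\rho^-$ satisfies
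\[
\dot\rho_t=D_yb(x,Y_t)\rho_t+O(|u|^{1+\theta_0})-\rho_i\quad\text{on }(i,i+1).
\]
By \eqref{eq:recursion}, $|\rho|\lesssim|u|^{1+\theta_0}$. Hence $\|M^++M^-\|_2\lesssim j^{3/2}|u|^{1+\theta_0}$. Put $g^0=g(x,Y_j)$ and $g^\pm=g(x\pm u,Y_j+\rho_j^\pm)$. Since $F(x\pm u)=\E[g^\pm\cE^\pm]$, the second difference of $F$ equals
\[
\E[g^++g^--2g^0]+\sum_\pm\E\big[(g^\pm-g^0)(\cE^\pm-1)\big]+\E\big[g^0(\cE^++\cE^--2)\big].
\]
The three terms are $\lesssim|u|^{1+\theta_0}$, $\lesssim|u|S$, and $\lesssim j^{3/2}|u|^{1+\theta_0}+S^2$, respectively. Their sum is $\lesssim j^3|u|^{1+\theta_0}\lesssim|u|^{1+\theta}$.
\end{proof}

\subsection{Optimality of the Rate}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
Take all dimensions equal to one, and let $f=0$, $g(x,y)=\sin y$, $b(x,y)=-y$, $\sigma=1$, and $X_0=0$. Start $Y^\eps$ in stationarity, so that the law of $Y_0$ does not depend on $\eps$. Then $Y^\eps_t=O_{t/\eps}$, where $O$ is the stationary fractional Ornstein--Uhlenbeck process. Its spectral density is $c|\omega|^{1-2\hat H}/(1+\omega^2)$ \cite{CKM03}. By symmetry $\bar g=0$, so $\bar X=0$ and $X_1^\eps=\int_0^1\sin(O_{t/\eps})\,dB_t$.

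The projection of $\sin O_t$ onto the first chaos of $\hat B$ is $(\E\cos O_0)\,O_t$, and $\E\cos O_0>0$. Projecting conditionally on $B$ gives
\[
\E|X^\eps_1|^2\gtrsim\E\Big|\int_0^1O_{t/\eps}\,dB_t\Big|^2=c\int_\R\frac{|\omega|^{1-2\hat H}}{1+\omega^2}\,\E\Big|\int_0^1e^{i\omega t/\eps}\,dB_t\Big|^2d\omega.
\]
For $\mu\ge1$, restrict the spectral formula for $B$ to frequencies in $[\mu,\mu+1]$. This gives $\E|\int_0^1e^{i\mu t}\,dB_t|^2\gtrsim\mu^{1-2H}$. Therefore
\[
\E|X_1^\eps|^2\gtrsim\eps^{2H-1}\int_\eps^1\omega^{2-2H-2\hat H}\,d\omega\asymp r_\eps^2.
\]
By \eqref{eq:rate} we also have $\|X_1^\eps\|_4\lesssim r_\eps$. The Paley--Zygmund inequality completes the proof.
\end{proof}

{\footnotesize
\begin{thebibliography}{PHSX23}
\bibitem[CG16]{CG16} R.~Catellier and M.~Gubinelli. Averaging along irregular curves and regularisation of ODEs. \emph{Stochastic Process. Appl.} 126, 2016.
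\bibitem[CKM03]{CKM03} P.~Cheridito, H.~Kawaguchi, and M.~Maejima. Fractional Ornstein--Uhlenbeck processes. \emph{Electron. J. Probab.} 8, 2003.
\bibitem[DPT19]{DPT19} A.~Deya, F.~Panloup, and S.~Tindel. Rate of convergence to equilibrium of fractional driven stochastic differential equations with rough multiplicative noise. \emph{Ann. Probab.} 47, 2019.
\bibitem[FFN21]{FFN21} N.~Feldheim, O.~Feldheim, and S.~Nitzan. Persistence of Gaussian stationary processes: a spectral perspective. \emph{Ann. Probab.} 49, 2021.
\bibitem[FP17]{FP17} J.~Fontbona and F.~Panloup. Rate of convergence to equilibrium of fractional driven stochastic differential equations with some multiplicative noise. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53, 2017.
\bibitem[Gal23]{Gal23} L.~Galeati. Nonlinear Young differential equations: a review. \emph{J. Dynam. Differential Equations} 35, 2023.
\bibitem[Gor69]{Gor69} M.~I.~Gordin. The central limit theorem for stationary processes. \emph{Dokl. Akad. Nauk SSSR} 188, 1969.
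\bibitem[GR23]{GR23} B.~Gerencs\'er and M.~R\'asonyi. On the ergodicity of certain Markov chains in random environments. \emph{J. Theoret. Probab.} 36, 2023.
\bibitem[Hai05]{Hai05} M.~Hairer. Ergodicity of stochastic differential equations driven by fractional Brownian motion. \emph{Ann. Probab.} 33, 2005.
\bibitem[HL20]{HL20} M.~Hairer and X.-M.~Li. Averaging dynamics driven by fractional Brownian motion. \emph{Ann. Probab.} 48, 2020.
\bibitem[HL22]{HL22} M.~Hairer and X.-M.~Li. Generating diffusions with fractional Brownian motion. \emph{Comm. Math. Phys.} 396, 2022.
\bibitem[LPS23]{LPS23} X.-M.~Li, F.~Panloup, and J.~Sieber. On the (non-)stationary density of fractional-driven stochastic differential equations. \emph{Ann. Probab.} 51, 2023. arXiv:2204.06329.
\bibitem[LPSY25]{LPSY25} X.-M.~Li, C.~Piernot, S.~Sobczak, and K.~Ying. Fluctuations from a random fractional averaging limit. Preprint, 2025.
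\bibitem[LS22]{LS22} X.-M.~Li and J.~Sieber. Slow-fast systems with fractional environment and dynamics. \emph{Ann. Appl. Probab.} 32, 2022. arXiv:2012.01910.
\bibitem[NN20]{NN20} I.~Nourdin and D.~Nualart. The functional Breuer--Major theorem. \emph{Probab. Theory Related Fields} 176, 2020.
\bibitem[NR02]{NR02} D.~Nualart and A.~R\u{a}\c{s}canu. Differential equations driven by fractional Brownian motion. \emph{Collect. Math.} 53, 2002.
\bibitem[NS09]{NS09} I.~Norros and E.~Saksman. Local independence of fractional Brownian motion. \emph{Stochastic Process. Appl.} 119, 2009.
\bibitem[Nua06]{Nua06} D.~Nualart. \emph{The Malliavin Calculus and Related Topics}. Second edition, Springer, 2006.
\bibitem[PHSX23]{PHSX23} B.~Pei, R.~Hesse, B.~Schmalfuss, and Y.~Xu. Almost sure averaging for fast-slow stochastic differential equations via controlled rough path. arXiv:2307.13191.
\bibitem[PP26]{PP26} G.~Pag\`es and F.~Panloup. Convergence rate of the occupation measure of classes of ergodic processes toward their invariant distribution in mean Wasserstein distance. arXiv:2605.05986.
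\bibitem[PR20]{PR20} F.~Panloup and A.~Richard. Sub-exponential convergence to equilibrium for Gaussian driven stochastic differential equations with semi-contractive drift. \emph{Electron. J. Probab.} 25, 2020.
\bibitem[PSX23]{PSX23} B.~Pei, B.~Schmalfuss, and Y.~Xu. Almost sure averaging for evolution equations driven by fractional Brownian motions. arXiv:2306.02030.
\bibitem[Shi17]{Shi17} A.~Shirikyan. Controllability implies mixing. I. Convergence in the total variation metric. \emph{Russian Math. Surveys} 72, 2017.
\bibitem[Ste70]{Ste70} E.~M.~Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.
\bibitem[Vil09]{Vil09} C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.
\end{thebibliography}
}

\end{document}
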